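\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\AB}{(\A,\B)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tu}[1]{\mathbf{#1}}
\newcommand{\PMC}{\mathrm{PMC}}
\newcommand{\Lspace}{\mathrm{L}}
\newcommand{\Ptime}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\both}{\mathrm{prNP}\cap\mathrm{prcoNP}}
\newcommand{\paragr}[1]{\smallskip\noindent\textbf{#1}}

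\title{A Pentachotomy for Fixed-Template Promise Model Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The promise model checking problem over a fixed pair of finite structures asks
whether a given sentence is true in the first structure or false in the second.
For the positive equality-free fragment $\{\exists,\forall,\land,\lor\}$ of
first-order logic, Asimi, Barto, and Butti determined its complexity for three
classes of templates and left the other two classes open.

We complete the classification. Every such problem is in logarithmic space, or
is NP-complete, coNP-complete, PSPACE-complete, or complete for the class of
promise problems that lie in both NP and coNP. The last possibility has no
counterpart in the non-promise tetrachotomy. We also classify the problems
obtained by fixing any number $d\ge 2$ of quantifier blocks.
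\end{abstract}

\section{Introduction}

Many computational problems amount to evaluating a sentence in a fixed finite
relational structure. Sentences built from $\exists$ and $\land$ give the
constraint satisfaction problem (CSP). This paper is about the \emph{positive
equality-free} sentences, which may use $\exists$, $\forall$, $\land$, and
$\lor$, and about the version of the problem in which each relation has a strong
and a weak interpretation.

Subsection~\ref{ss:mc} recalls what is known for a single structure, and
Subsection~\ref{ss:pmc} what is known for two. The new results are presented in
Subsection~\ref{ss:contrib}.

\subsection{Model checking over a fixed structure}\label{ss:mc}

By the theorem of Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20}, the CSP over a
finite structure is in $\Ptime$ or is $\NP$-complete. The corresponding result
for positive equality-free sentences is the tetrachotomy of Madelaine and
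Martin~\cite{MM18}: the problem is in $\Lspace$, or is $\NP$-complete,
$\coNP$-complete, or $\PSPACE$-complete. The four cases are told apart by the
presence of two kinds of multi-valued endomorphisms. A short proof that works
directly with formulas was later given by Bodirsky, Kozik, Madelaine, Martin,
and Wrona~\cite{BKMMW24}.

\subsection{The promise version}\label{ss:pmc}

Asimi, Barto, and Butti~\cite{ABB22} introduced the problem $\PMC\AB$ of
distinguishing positive equality-free sentences true in $\A$ from those false in
$\B$. They showed that its complexity depends only on the surjective
multi-homomorphisms, or \emph{smuhoms}, from $\A$ to $\B$. Three kinds of these
are important. A smuhom $f$ is an \emph{A-smuhom} if $f(a)=B$ for some $a$, an
\emph{E-smuhom} if some $b$ belongs to every $f(a)$, and an \emph{AE-smuhom} if
it is both.

The results of~\cite{ABB22} leave two gaps. With neither an A-smuhom nor an
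E-smuhom, the problem was known to be $\NP$-hard and $\coNP$-hard, and
$\PSPACE$-hard only in special cases. With both of them but no AE-smuhom, it was
known to be in $\NP$ and in $\coNP$, with no hardness result. The method
of~\cite{BKMMW24} settles some further templates, but, as its authors state, not
the open cases posed in~\cite{ABB22}. The following one is singled out
in~\cite{ABB22}.

\begin{example}\label{ex:unary}
Let $\A=(\{1,2,3\};\{1\},\{2\},\{3\})$ and
$\B=(\{1,2,3\};\{2,3\},\{1,3\},\{1,2\})$. The $i$-th relation says ``$x=i$'' in
$\A$ and ``$x\neq i$'' in $\B$. A value in $\B$ thus stands for two of the three
values in $\A$, and any two tuples over $\B$ stand for a common tuple over $\A$.
This obstructs the usual reduction from quantified Boolean formulas, in which
the universal player must be able to force either of two incompatible outcomes.
We will see that the problem is $\PSPACE$-complete all the same.
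\end{example}

\subsection{Contributions}\label{ss:contrib}

We close both gaps. Theorem~\ref{thm:pspace} proves $\PSPACE$-hardness for every
template that has no A-smuhom and no E-smuhom. Theorem~\ref{thm:both} proves
that every template without an AE-smuhom is hard for $\both$, the class of
promise problems that are in $\NP$ and in $\coNP$. The resulting classification,
Theorem~\ref{thm:main}, is shown in Figure~\ref{fig:result}. It also covers
prenex sentences with a fixed number $d\geq 2$ of quantifier blocks; the only
change is that $\PSPACE$ becomes the corresponding level of the polynomial
hierarchy.

\begin{figure}[h]
\centering\small
\begin{tabular}{|c|c|c|}
\hline
\textbf{Smuhoms of $\AB$} & \textbf{Known from~\cite{ABB22}} &
\textbf{Theorem~\ref{thm:main}}\\
\hline\hline
AE & in $\Lspace$ & in $\Lspace$\\ \hline
A and E, no AE & in $\NP$ and in $\coNP$ & $(\both)$-complete\\ \hline
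A, no E & $\NP$-complete & $\NP$-complete\\ \hline
E, no A & $\coNP$-complete & $\coNP$-complete\\ \hline
no A, no E & $\NP$-hard and $\coNP$-hard & $\PSPACE$-complete\\ \hline
\end{tabular}
\caption{The complexity of $\PMC\AB$. The second and fifth rows are new.}
\label{fig:result}
\end{figure}

Two consequences are worth stating here. If $\Ptime\ne\NP$, then the problem is
solvable in polynomial time exactly when there is an AE-smuhom. If
$\NP\neq\coNP$, then the second row falls into none of the other four cases, so
the tetrachotomy does not extend to promise problems.

The idea behind Theorem~\ref{thm:pspace} is to accept the ambiguity seen in
Example~\ref{ex:unary} and keep it bounded. With a suitable encoding, the
universal player can force his move to appear on a short list, and each move of
the existential player has only a few readings. She has to answer everything on
his lists, while he pursues just one play for each reading of her move. The
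number of simultaneous plays then stays constant. In Theorem~\ref{thm:both} we
split the smuhoms into two families, each of which restrains one player, and
combine the tests for the two players so that a single smuhom has to pass both.

The tools are adapted from earlier work. Lemma~\ref{lem:formula} is a variant of
a construction in~\cite{ABB22}. Lemma~\ref{lem:glue} is a form of the
combinatorial gap theorem of Barto and Kozik~\cite{BK22}, with the proof of
Guruswami, Ren, and Sandeep~\cite{GRS24}, and the construction in
Proposition~\ref{prop:tests} follows the reduction in~\cite{BK22}. The encoding
of moves is a perfect hash code~\cite{FK84,Eli88}. The class $\both$ and its
hardness under Turing reductions go back to Even, Selman, and
Yacobi~\cite{ESY84}. All our hardness proofs are given in full and do not use
the PCP theorem.

\section{Preliminaries}

\paragr{Structures and sentences.}
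We keep the conventions of~\cite{ABB22}. A structure $\A$ has a finite universe
$A$ with $|A|\ge2$ and a finite nonempty relational signature, and each relation
$R^\A$ is a nonempty proper subset of $A^n$ for some $n\geq1$. Replacing each
relation by its complement gives $\overline{\A}$. We write $[n]=\{1,\dots,n\}$.

Unless called Boolean, formulas use only relation symbols, variables, and
$\exists,\forall,\land,\lor$. A \emph{$\Sigma_d$-sentence}
(\emph{$\Pi_d$-sentence}) is a prenex sentence with $d$ alternating, possibly
empty, quantifier blocks, the first of them existential (universal). We view a
prenex sentence as a game in which the players Existential and Universal
evaluate their variables from left to right. The sentence is true if Existential
can force the quantifier-free part to hold, and false if Universal can force it
to fail.

\paragr{Multi-homomorphisms.}
A \emph{multi-valued function} $f$ from $A$ to $B$ assigns a nonempty set
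$f(a)\subseteq B$ to each $a\in A$. For $\alpha\in A^X$, we let $f(\alpha)$ be
the set of all $\beta\in B^X$ with $\beta(x)\in f(\alpha(x))$ for all $x\in X$;
tuples are a special case. We say that $f$ has a \emph{common value} if
$\bigcap_a f(a)\ne\emptyset$, and a \emph{full value} if $f(a)=B$ for some $a$.
It is \emph{surjective} if $\bigcup_a f(a)=B$, and then
$f^{-1}(b)=\{a: b\in f(a)\}$ is a surjective multi-valued function from $B$ to
$A$. Observe that $f^{-1}$ has a common value if and only if $f$ has a full
value.

Let $\A$ and $\B$ have the same signature. A \emph{smuhom} from $\A$ to $\B$ is
a surjective multi-valued function $f$ such that $f(\tu a)\subseteq R^\B$ for
all $R$ and $\tu a\in R^\A$. The \emph{A-smuhoms} are those with a full value,
the \emph{E-smuhoms} those with a common value, and the \emph{AE-smuhoms} those
with both.

\paragr{Promise problems.}
A promise problem consists of disjoint sets of Yes-instances and No-instances.
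It is \emph{in} a complexity class if some language of that class contains all
the Yes-instances and none of the No-instances. By $\both$ we denote the class
of promise problems that are in $\NP$ and in $\coNP$; the two witnessing
languages may differ. Unless stated otherwise, reductions are logarithmic space
maps that preserve both Yes-instances and No-instances.

\begin{definition}[\cite{ABB22}]
A pair $\AB$ of structures in the same signature is a \emph{template} if every
sentence true in $\A$ is true in $\B$. The problem $\PMC\AB$ has as
Yes-instances the sentences true in $\A$ and as No-instances the sentences false
in $\B$.
\end{definition}

\begin{theorem}[{\cite[Sections 5.2 and 5.3]{ABB22}}]\label{thm:known}
A pair $\AB$ is a template if and only if there is a smuhom from $\A$ to $\B$.
For a template, $\PMC\AB$ is in $\PSPACE$. It is in $\NP$ if there is an
A-smuhom, in $\coNP$ if there is an E-smuhom, and in $\Lspace$ if there is an
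AE-smuhom.
\end{theorem}

\paragr{Duality.}
Swap $\exists$ with $\forall$ and $\land$ with $\lor$ in a sentence. By De
Morgan's laws, this turns the Yes-instances of $\PMC\AB$ into the No-instances
of $\PMC(\overline\B,\overline\A)$, and the No-instances into the Yes-instances.
It also exchanges $\Sigma_d$ with $\Pi_d$. The smuhoms from $\overline\B$ to
$\overline\A$ are exactly the inverses of the smuhoms from $\A$ to $\B$, since
both conditions forbid $\tu b\in f(\tu a)$ with $\tu a\in R^\A$ and
$\tu b\notin R^\B$. Passing to the dual template therefore exchanges A-smuhoms
with E-smuhoms.

\paragr{Tests and instances.}
A \emph{test} over a set $A$ is a pair $T=(X,C)$, where $X$ is a finite set of
variables and $C\subseteq A^X$. An $A$-valued assignment $\alpha$ \emph{passes}
$T$ if $\alpha|_X\in C$. Let $\F$ be a set of multi-valued functions from $A$ to
$B$. A $B$-valued assignment $\beta$ \emph{$\F$-passes} $T$ if
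$\beta|_X\in f(\alpha)$ for some $f\in\F$ and $\alpha\in C$.

An \emph{instance} over $A$ is a finite set $V$ of variables with a list of
\emph{constraints}, which are tests on at most three variables from $V$. A
\emph{solution} is an assignment $V\to A$ that passes all of them. For
$|A|\ge2$, we use the Cook--Levin theorem in the following two forms.
\begin{itemize}
\item Every language in $\NP$ reduces to the solvability of instances over $A$.
\item Suppose that a set $X$ of variables is computable from an input $\Phi$ in
logarithmic space, and that a property of pairs $(\Phi,\alpha)$, $\alpha\in A^X$,
is decidable in polynomial time. Then one can compute from $\Phi$, in
logarithmic space, an instance with $V\supseteq X$ whose solutions, restricted
to $X$, are exactly the $\alpha$ with the property.
\end{itemize}
For the second form, take the usual circuit with $\Phi$ hard-wired. Let two
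elements of $A$ serve as truth values, add a variable and a constraint for each
gate, tie each $x\in X$ to the input gates that encode its value, and require
the output to be true.

\section{Local tests}\label{sec:tests}

In this section we express tests by formulas, and we show how tests of bounded
size can verify an arbitrary instance.

\subsection{Expressing tests by formulas}

For a template $\AB$ we reserve variables $\tu u=(u_a)_{a\in A}$ and
$\tu w=(w_b)_{b\in B}$, which never occur in tests. In all our sentences,
$\tu u$ will belong to Existential and $\tu w$ to Universal.

\begin{lemma}\label{lem:formula}
Let $\AB$ be a template and $\F$ the set of its smuhoms. For every test
$T=(X,C)$ over $A$ there is a quantifier-free formula $\delta_T$ in the
variables $X,\tu u,\tu w$ with the following properties.
\begin{enumerate}
\item If an $A$-valued assignment $\alpha$ passes $T$ and $\alpha(u_a)=a$ for
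all $a\in A$, then $\delta_T$ holds in $\A$ under $\alpha$.
\item If $\delta_T$ holds in $\B$ under $\beta$ and $\beta(w_b)=b$ for all
$b\in B$, then $\beta$ $\F$-passes $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C=\emptyset$, take the conjunction of all atomic formulas in the variables
$\tu w$. It fails whenever $\beta(w_b)=b$ for all $b$, because the relations of
$\B$ are proper.

Otherwise, consider all maps $\lambda$ from the variables $X,\tu u,\tu w$ to $A$
such that $\lambda|_X\in C$ and $\lambda(u_a)=a$ for all $a$. Let
$\Delta_\lambda$ be the conjunction of all atomic formulas in these variables
that hold in $\A$ under $\lambda$, and let
$\delta_T=\bigvee_\lambda\Delta_\lambda$. For the first item, take $\lambda$ to
be the restriction of $\alpha$.

For the second item, suppose that $\Delta_\lambda$ holds under $\beta$, and put
$f(a)=\{\beta(v):\lambda(v)=a\}$. The variables $\tu u$ make each $f(a)$
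nonempty, and the variables $\tu w$ make $f$ surjective. Given $\tu a\in R^\A$
and $\tu b\in f(\tu a)$, choose variables $v_i$ with $\lambda(v_i)=a_i$ and
$\beta(v_i)=b_i$. Then $R(v_1,\dots,v_n)$ is a conjunct of $\Delta_\lambda$, so
$\tu b\in R^\B$. Hence $f\in\F$, and $\beta|_X\in f(\lambda|_X)$.
\end{proof}

When $|X|$ is bounded by a constant, there are only finitely many formulas
$\delta_T$ up to renaming variables, so a reduction can look them up in a table.

\subsection{Gluing partial assignments}

The second item of Lemma~\ref{lem:formula} may provide different smuhoms and
conflicting assignments for different tests. The next lemma lets us reconcile
them. The argument is that of~\cite[Section 3]{GRS24}, which builds
on~\cite{BK22}. For a set $M$ of partial maps, $M(S)$ denotes the set of its
members with domain $S$.

\begin{lemma}\label{lem:glue}
Let $\omega\ge1$, $t_1=\omega$, and $t_r=\omega+r\,t_{r-1}$ for $r\ge2$. Let $M$
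be a set of partial maps from a finite set $V$ to $A$ that is closed under
restriction. If $1\le|M(S)|\le r$ for all $S\subseteq V$ with $|S|\le t_r$, then
there is $\sigma\colon V\to A$ such that $\sigma|_S\in M$ whenever
$|S|\le\omega$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=1$, let $\sigma(v)$ be the value of the only
member of $M(\{v\})$. By closure under restriction, the only member of $M(S)$ is
$\sigma|_S$.

Let $r\ge2$. For $|S|\le\omega$, call $\tau\in M(S)$ \emph{persistent} if it
extends to a member of $M(S\cup U)$ for every $U\subseteq V$ with
$|U|\le t_{r-1}$. Each such $M(S)$ has a persistent member. Indeed, otherwise we
pick a set $U_\tau$ witnessing the failure for each $\tau\in M(S)$. The set
$W=S\cup\bigcup_\tau U_\tau$ has at most $t_r$ elements, so there is
$\rho\in M(W)$. For $\tau=\rho|_S$, the restriction of $\rho$ to $S\cup U_\tau$
contradicts the choice of $U_\tau$.

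Suppose that some $M(S)$ has two distinct persistent members $\tau,\tau'$. Let
$M'\subseteq M$ consist of all restrictions of those members of $M$ that extend
$\tau$. For $|U|\le t_{r-1}$ we have
\[
M'(U)=\{\rho|_U:\ \rho\in M(S\cup U),\ \rho|_S=\tau\}.
\]
Among the at most $r$ members of $M(S\cup U)$, one extends $\tau$ and another
extends $\tau'$. Thus $1\le|M'(U)|\le r-1$, and the induction hypothesis applies
to $M'$.

In the remaining case, each $M(S)$ with $|S|\le\omega$ has exactly one
persistent member $\tau_S$. A restriction of a persistent map is persistent, so
$\tau_S(v)=\tau_{\{v\}}(v)$ for $v\in S$. We can take
$\sigma(v)=\tau_{\{v\}}(v)$.
\end{proof}

\subsection{Verifying an instance}

The following statement does not refer to structures, which will allow us to use
it with $A$ and $B$ interchanged. It is important that a single $f$ accounts for
all the variables in its second item.

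\begin{proposition}\label{prop:tests}
Fix finite sets $A,B$ with $|A|\ge2$ and a set $\F$ of multi-valued functions
from $A$ to $B$, none of which has a common value. Given an instance $I$ over
$A$ with variable set $V$, one can compute in logarithmic space a set $Z$ of new
variables and a nonempty list $\T$ of tests over $A$, each on a bounded number
of variables from $V\cup Z$, such that the following holds.
\begin{enumerate}
\item Every solution of $I$ extends to an assignment $V\cup Z\to A$ that passes
all tests in $\T$.
\item If $\beta\colon V\cup Z\to B$ $\F$-passes all tests in $\T$, then
$\beta|_V\in f(\sigma)$ for some $f\in\F$ and some solution $\sigma$ of $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k=|A|$, $\omega=\max(3,|\F|)$, and $r=(k-1)\omega$, and let $t=t_r$ be as
in Lemma~\ref{lem:glue}. The set $Z$ has a variable $z_{S,h}$ for each
$S\subseteq V$ with $|S|\le t$ and each function $h\colon A^S\to A$. For
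$U\subseteq V$ and $\sigma\in A^U$, let $\widehat\sigma$ be the extension of
$\sigma$ to the variables $z_{S,h}$ with $S\subseteq U$ given by
\[
\widehat\sigma(z_{S,h})=h(\sigma|_S).
\]
For each $U\subseteq V$ with $|U|\le t$, the list $\T$ contains a test $T_U$ on
$U\cup\{z_{S,h}:S\subseteq U\}$. It allows exactly the assignments
$\widehat\sigma$ for which $\sigma\in A^U$ passes all constraints of $I$ whose
variables lie in $U$. Since $t$ is a constant, the tests have bounded size and
can be listed in logarithmic space. The first item is witnessed by
$\widehat\sigma$.

For the second item, choose for each $U$ a function $f_U\in\F$ and an assignment
$\widehat{\sigma_U}$ allowed by $T_U$ such that $\beta$, restricted to the
variables of $T_U$, lies in $f_U(\widehat{\sigma_U})$. Let $M$ be the set of all
restrictions of the maps $\sigma_U$, and let $|S|\le t$. The set $M(S)$ contains
$\sigma_S$. Every $\tau\in M(S)$ satisfies, for some $f\in\F$,
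\begin{equation}\label{eq:reading}
\beta(z_{S,h})\in f(h(\tau))\qquad\text{for all }h\colon A^S\to A.
\end{equation}
For a fixed $f$, at most $k-1$ maps $\tau$ satisfy~\eqref{eq:reading}. Indeed,
any $k$ distinct maps are sent onto $A$ by some $h$, and $\beta(z_{S,h})$ would
be a common value of $f$. Hence $1\le|M(S)|\le r$.

Let $\sigma$ be given by Lemma~\ref{lem:glue}. On each set $S$ of at most
$\omega$ variables, $\sigma$ agrees with some $\sigma_U$, where $U\supseteq S$.
As $\omega\ge3$, it is a solution of $I$. Suppose that for every $f\in\F$ there
is $v_f\in V$ with $\beta(v_f)\notin f(\sigma(v_f))$. The set
$S=\{v_f:f\in\F\}$ has at most $\omega$ elements, so $\sigma$ agrees on it with
some $\sigma_U$. But then $\beta(v)\in f_U(\sigma(v))$ for all $v\in S$, which
is false for $v=v_{f_U}$.
\end{proof}

\section{Templates with no A-smuhom and no E-smuhom}

This section closes the first gap. We write $k=|A|$ throughout.

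\subsection{Encoding the moves}

Let $\kappa=\binom k2$. For $N\ge0$, let $J_N$ be the set of pairs $(\tu j,h)$
with $\tu j\in[N]^\kappa$ and $h\colon\{0,1\}^\kappa\to A$. Its size is
polynomial in $N$, and $J_0=\emptyset$. The \emph{codeword} of a string
$\pi\in\{0,1\}^N$ is $c(\pi)\in A^{J_N}$, where
\[
c(\pi)(\tu j,h)=h(\pi_{j_1},\dots,\pi_{j_\kappa}).
\]
The \emph{list} of an arbitrary word $\alpha\in A^{J_N}$ is
\[
\Lambda(\alpha)=\{\pi\in\{0,1\}^N:\ c(\pi)(e)\ne\alpha(e)\text{ for all }e\in J_N\}.
\]
Existential will communicate a string by playing its codeword. Universal will do
so by playing a word whose list has to contain the string.

\begin{lemma}\label{lem:code}
Let $f$ be a multi-valued function from $A$ to $B$.
\begin{enumerate}
\item The map $c$ is injective. In polynomial time one can decide whether a word
is a codeword and, if so, find its preimage.
\item Each list $\Lambda(\alpha)$ has at most $k-1$ elements and can be computed
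in polynomial time.
\item If $f$ has no common value, then each $\beta\in B^{J_N}$ lies in
$f(c(\pi))$ for at most $k-1$ strings $\pi$.
\item If $f$ has no full value, then for each $\pi\in\{0,1\}^N$ there is
$\beta\in B^{J_N}$ such that $\beta\in f(\alpha)$ implies
$\pi\in\Lambda(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bit $\pi_j$ can be read from the coordinate $((j,\dots,j),h)$, where $h$ is
any function that separates the two constant tuples. This gives the first item.

Consider $k$ distinct strings, and choose for each pair of them an index where
the two differ. These indices form a tuple $\tu j$ on which the $k$ strings have
distinct projections, and some $h$ maps the projections onto $A$. So at the
coordinate $e=(\tu j,h)$, the $k$ codewords take all values of $A$. One of these
values is $\alpha(e)$, so the strings cannot all be in $\Lambda(\alpha)$. If
$\beta\in f(c(\pi))$ held for all $k$ strings, then $\beta(e)$ would be a common
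value of $f$. This proves the two bounds.

To compute $\Lambda(\alpha)$, note that $J_0\subseteq J_1\subseteq\dots\subseteq
J_N$ and put $\Lambda_i=\Lambda(\alpha|_{J_i})\subseteq\{0,1\}^i$. Each string
in $\Lambda_{i+1}$ extends one in $\Lambda_i$, and $|\Lambda_i|\le k-1$. Starting
from the empty string, we therefore need to check at most $2(k-1)$ candidates in
each step.

For the last item, choose $\beta(e)\in B\setminus f(c(\pi)(e))$ for every $e$.
Then $\beta(e)\in f(\alpha(e))$ forces $\alpha(e)\neq c(\pi)(e)$.
\end{proof}

\subsection{Hardness}

\begin{theorem}\label{thm:pspace}
Let $\AB$ be a template with no A-smuhom and no E-smuhom. Then $\PMC\AB$ is
$\PSPACE$-hard. For each $d\ge2$, it is $\Sigma_d^p$-hard on
$\Sigma_d$-sentences and $\Pi_d^p$-hard on $\Pi_d$-sentences.
\end{theorem}

\begin{proof}
We reduce from the evaluation of quantified Boolean formulas
\[
\Phi=\exists\tu q_0\,\forall\tu p_1\exists\tu q_1\dots
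\forall\tu p_n\exists\tu q_n\ \theta ,
\]
where $n\ge1$, $\theta$ is quantifier-free, and the block $\tu q_0$ may be
empty. This problem is $\PSPACE$-complete. For fixed $n$ it is
$\Sigma^p_{2n+1}$-complete, and it is $\Pi^p_{2n}$-complete if $\tu q_0$ is
empty~\cite{Sto76,Wra76}. We will construct a sentence $\psi$ with the same
pattern of quantifier blocks such that $\A\vDash\psi$ if $\Phi$ is true, and
$\B\nvDash\psi$ if $\Phi$ is false. The remaining prefixes $\Pi_{2n+1}$ and
$\Sigma_{2n}$ then follow by duality, because the dual template satisfies the
same hypothesis.

\paragr{Construction.}
Let $\F$ be the set of all smuhoms from $\A$ to $\B$, and put $s=|\F|(k-1)^2$.
An \emph{$i$-position} is a binary string that evaluates the blocks of $\Phi$ up
to and including $\tu q_i$. An \emph{$i$-challenge} is one that evaluates the
blocks up to and including $\tu p_i$. Such a string is \emph{winning} if the
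rest of $\Phi$ is true under it, and \emph{losing} otherwise. An
\emph{$i$-record} is an $s$-tuple of $i$-positions, called its \emph{entries};
we identify it with their concatenation.

For $0\le i\le n$, take a block of variables $\tu x_i$ indexed by $J_N$, where
$N$ is the length of an $i$-record. If $\tu q_0$ is empty, so is $\tu x_0$. For
$i\in[n]$, $f\in\F$, and $j\in[k-1]$, take a block $\tu y_{i,f,j}$ indexed by
$J_{N'}$, where $N'$ is the length of an $i$-challenge. Let $\tu y_i$ be the
union of these blocks over all $f$ and $j$, and let $X$ be the set of all the
variables just introduced. Call $\alpha\in A^X$ \emph{accepted} if it satisfies
the following conditions.
\begin{itemize}
\item[(C1)] For each $0\le i\le n$, we have $\alpha(\tu x_i)=c(P_i)$ for an
$i$-record $P_i$.
\item[(C2)] For all $i\in[n]$, $f\in\F$, and $j\in[k-1]$, if an $i$-challenge
$\pi\in\Lambda(\alpha(\tu y_{i,f,j}))$ extends an entry of $P_{i-1}$, then some
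entry of $P_i$ extends $\pi$.
\item[(C3)] Every entry of $P_n$ satisfies $\theta$.
\end{itemize}
By the first two items of Lemma~\ref{lem:code}, acceptance is decidable in
polynomial time. We can thus compute an instance $I$ over $A$, with variable set
$V\supseteq X$, whose solutions restrict to exactly the accepted assignments. No
member of $\F$ has a common value, so Proposition~\ref{prop:tests} turns $I$
into a list $\T$ of tests on $V\cup Z$. Let $\tu z$ list the variables in
$(V\cup Z)\setminus X$, and set
\[
\psi=\exists\tu x_0\ \forall\tu w\,\forall\tu y_1\,\exists\tu x_1\ \dots\
\forall\tu y_n\,\exists\tu x_n\,\exists\tu z\,\exists\tu u\
\bigwedge_{T\in\T}\delta_T .
\]
This sentence has the required prefix and is computable in logarithmic space.

\paragr{If $\Phi$ is true, then $\A\vDash\psi$.}
Winning $i$-positions exist for every $i$. Existential plays each $\tu x_i$ as
the codeword of a record $P_i$ that has only winning entries. For $P_0$ she
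takes any such record.

Suppose that $P_{i-1}$ has been chosen and that Universal has evaluated
$\tu y_i$. There are $|\F|(k-1)$ blocks $\tu y_{i,f,j}$, so by
Lemma~\ref{lem:code}(2) their lists contain at most $s$ challenges in total.
Each of these challenges that extends an entry of $P_{i-1}$ is winning, and
hence extends to a winning $i$-position. Existential puts one such extension for
each of them into $P_i$, and fills any remaining entries with winning
$i$-positions.

The resulting assignment to $X$ satisfies (C1) and (C2). It satisfies (C3)
because winning $n$-positions satisfy $\theta$. It therefore extends to a
solution of $I$, and further, by Proposition~\ref{prop:tests}(1), to an
assignment that passes all tests in $\T$. Existential evaluates $\tu z$
accordingly and sets $u_a=a$. All $\delta_T$ then hold by
Lemma~\ref{lem:formula}(1).

\paragr{If $\Phi$ is false, then $\B\nvDash\psi$.}
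We describe a strategy for Universal, writing $\beta$ for the assignment built
during the play. He sets $w_b=b$. When it is time to evaluate $\tu y_i$, he
considers, for each $f\in\F$, the set
\[
Q_{i-1,f}=\{P:\ P\text{ is an $(i-1)$-record and }\beta(\tu x_{i-1})\in f(c(P))\},
\]
ordered lexicographically. It has at most $k-1$ members by
Lemma~\ref{lem:code}(3). Suppose that its $j$-th member exists and has a losing
entry. Universal then picks a losing $i$-challenge $\pi_{i,f,j}$ that extends
such an entry. Since $f$ has no full value, he can evaluate $\tu y_{i,f,j}$ as
the word that Lemma~\ref{lem:code}(4) provides for $f$ and $\pi_{i,f,j}$. He
evaluates all other blocks arbitrarily.

Assume, for a contradiction, that all $\delta_T$ hold at the end of some play.
By Lemma~\ref{lem:formula}(2), $\beta$ $\F$-passes all tests in $\T$. By
Proposition~\ref{prop:tests}(2), there are $f\in\F$ and an accepted $\alpha$
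with $\beta|_X\in f(\alpha)$. Let $P_0,\dots,P_n$ be the records given by (C1),
and note that $P_{i-1}\in Q_{i-1,f}$ for every $i\in[n]$.

We show by induction that each $P_i$ has a losing entry. Since $\Phi$ is false,
all $0$-positions are losing. Suppose that $P_{i-1}$ has a losing entry, and let
$P_{i-1}$ be the $j$-th member of $Q_{i-1,f}$. Then $\pi=\pi_{i,f,j}$ is a
losing challenge that extends an entry of $P_{i-1}$. From
$\beta(\tu y_{i,f,j})\in f(\alpha(\tu y_{i,f,j}))$ and Universal's choice we get
$\pi\in\Lambda(\alpha(\tu y_{i,f,j}))$. By (C2), some entry of $P_i$ extends
$\pi$. This entry is losing, as is every extension of a losing challenge.

In particular, some entry of $P_n$ falsifies $\theta$, contrary to (C3).
\end{proof}

\section{Templates with no AE-smuhom}

We now turn to the second gap. Here the smuhoms with a common value may make the
tests for Existential useless, and those with a full value may do the same for
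Universal. However, no smuhom is of both kinds.

\subsection{Hardness}

\begin{theorem}\label{thm:both}
Let $\AB$ be a template with no AE-smuhom. Then $\PMC\AB$ is hard for $\both$.
This remains true on $\Sigma_2$-sentences and on $\Pi_2$-sentences.
\end{theorem}

\begin{proof}
Take a promise problem in $\both$. There are languages $K_1,K_2\in\NP$ such that
its Yes-instances lie in $K_1\setminus K_2$ and its No-instances in
$K_2\setminus K_1$. From an input we compute an instance $I_1$ over $A$ and an
instance $I_2$ over $B$, where $I_i$ is solvable if and only if the input is in
$K_i$.

Let $\F_1$ be the set of smuhoms without a common value and $\F_2$ the set of
smuhoms without a full value. By the hypothesis, every smuhom is in
$\F_1\cup\F_2$. The members of $\G=\{f^{-1}:f\in\F_2\}$ are multi-valued
functions from $B$ to $A$ without a common value. We apply
Proposition~\ref{prop:tests} twice. For $A$, $B$, $\F_1$, and $I_1$, it gives a
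list $\T_1$ of tests over $A$; call the variables $\tu z$. For $B$, $A$, $\G$,
and $I_2$, it gives a list $\T_2$ of tests over $B$; call the variables $\tu y$,
and take them disjoint from $\tu z$.

For $T_1=(X_1,C_1)\in\T_1$ and $T_2=(X_2,C_2)\in\T_2$, define a test over $A$ by
\[
T_1*T_2=(X_1\cup X_2,\ C_1\times C_2'),\qquad
C_2'=\{\alpha\in A^{X_2}:\ f(\alpha)\cap C_2=\emptyset\text{ for all }f\in\F_2\}.
\]
Since $\alpha\in f^{-1}(\beta)$ is equivalent to $\beta\in f(\alpha)$, the set
$C_2'$ consists of the assignments that do \emph{not} $\G$-pass $T_2$. Put
\[
\chi=\bigwedge_{T_1\in\T_1}\ \bigvee_{T_2\in\T_2}\delta_{T_1*T_2},\qquad
\psi_\Sigma=\exists\tu z\,\exists\tu u\,\forall\tu y\,\forall\tu w\ \chi,\qquad
\psi_\Pi=\forall\tu y\,\forall\tu w\,\exists\tu z\,\exists\tu u\ \chi .
\]
Both sentences are computable in logarithmic space, and $\psi_\Sigma$ implies
$\psi_\Pi$. It suffices to show that $\A\vDash\psi_\Sigma$ for a Yes-instance
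and $\B\nvDash\psi_\Pi$ for a No-instance.

For a Yes-instance, $I_1$ is solvable and $I_2$ is not. Existential sets $u_a=a$
and evaluates $\tu z$ in $A$ so as to pass all of $\T_1$. Whatever values
Universal gives to $\tu y$, Proposition~\ref{prop:tests}(2) yields a test
$T_2\in\T_2$ that they do not $\G$-pass. The combined assignment passes
$T_1*T_2$ for every $T_1\in\T_1$, so $\chi$ holds in $\A$ by
Lemma~\ref{lem:formula}(1).

For a No-instance, $I_2$ is solvable and $I_1$ is not. Universal sets $w_b=b$
and evaluates $\tu y$ in $B$ so as to pass all of $\T_2$. Let $\beta$ be any
extension of this assignment to $\tu z$ and $\tu u$. By
Proposition~\ref{prop:tests}(2), there is a test $T_1=(X_1,C_1)\in\T_1$ that
$\beta$ does not $\F_1$-pass. Suppose that $\delta_{T_1*T_2}$ holds in $\B$
under $\beta$ for some $T_2=(X_2,C_2)\in\T_2$. Lemma~\ref{lem:formula}(2) gives
one smuhom $f$ and assignments $\alpha_1\in C_1$, $\alpha_2\in C_2'$ with
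\[
\beta|_{X_1}\in f(\alpha_1)\qquad\text{and}\qquad\beta|_{X_2}\in f(\alpha_2).
\]
The first relation shows that $f\notin\F_1$. As $\beta|_{X_2}\in C_2$, the
second one shows that $f\notin\F_2$. This is impossible, so the conjunct of
$\chi$ indexed by $T_1$ fails.
\end{proof}

Using just one of the two lists, we recover the $\NP$- and $\coNP$-hardness
results of~\cite{ABB22}, with control of the quantifier prefix.

\begin{proposition}\label{prop:np}
If a template has no E-smuhom (no A-smuhom), then its problem is $\NP$-hard
($\coNP$-hard), both on $\Sigma_2$-sentences and on $\Pi_2$-sentences.
\end{proposition}

\begin{proof}
Suppose that there is no E-smuhom. Apply Proposition~\ref{prop:tests} to the set
of all smuhoms and an instance $I$ over $A$, obtaining tests $\T$ on variables
$\tu z$. Prefix $\bigwedge_{T\in\T}\delta_T$ by $\exists\tu z\,\exists\tu u$ and
$\forall\tu w$, in either order. By the first items of
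Proposition~\ref{prop:tests} and Lemma~\ref{lem:formula}, the sentence is true
in $\A$ if $I$ is solvable. By their second items, it is false in $\B$
otherwise. The other claim is dual.
\end{proof}

\subsection{Turing reductions}

Promise problems in $\both$ can be much harder than the name of the class
suggests. The following argument is due to Even, Selman, and
Yacobi~\cite{ESY84}; see also~\cite{Gol06}. As usual, a Turing reduction must be
correct however the oracle answers outside the promise.

\begin{corollary}\label{cor:turing}
If a template $\AB$ has no AE-smuhom, then $\PMC\AB$ is $\NP$-hard under
polynomial-time Turing reductions.
\end{corollary}

\begin{proof}
Consider pairs of Boolean formulas with the promise that exactly one of the two
is satisfiable, and ask whether it is the first one. This problem is in $\both$,
so by Theorem~\ref{thm:both} an oracle for $\PMC\AB$ solves it. Given a Boolean
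formula $\gamma$, pick a variable $x$ and query the pair
$(\gamma[x:=1],\gamma[x:=0])$. Continue with the first formula if the answer is
Yes and with the second otherwise. If $\gamma$ is satisfiable, so is the chosen
formula: either the promise holds, or both formulas are satisfiable. Once all
variables are fixed, we are left with a true formula if and only if $\gamma$ was
satisfiable.
\end{proof}

\section{Summary and examples}

\begin{theorem}\label{thm:main}
Let $\AB$ be a template.
\begin{enumerate}
\item If it has an AE-smuhom, then $\PMC\AB$ is in $\Lspace$.
\item If it has an A-smuhom and an E-smuhom but no AE-smuhom, then $\PMC\AB$ is
complete for $\both$.
\item If it has an A-smuhom but no E-smuhom, then $\PMC\AB$ is $\NP$-complete.
\item If it has an E-smuhom but no A-smuhom, then $\PMC\AB$ is $\coNP$-complete.
\item If it has neither, then $\PMC\AB$ is $\PSPACE$-complete.
\end{enumerate}
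For each $d\geq2$, the same holds for inputs restricted to $\Sigma_d$-sentences
(to $\Pi_d$-sentences), with $\PSPACE$ replaced by $\Sigma_d^p$ (by $\Pi_d^p$).
\end{theorem}

\begin{proof}
The upper bounds come from Theorem~\ref{thm:known} and from the fact that truth
of $\Sigma_d$-sentences ($\Pi_d$-sentences) in $\A$ is in $\Sigma^p_d$ (in
$\Pi^p_d$). The lower bounds are Theorem~\ref{thm:both} for the second item,
Proposition~\ref{prop:np} for the third and fourth, and
Theorem~\ref{thm:pspace} for the fifth.
\end{proof}

\begin{corollary}
Let $\AB$ be a template.
\begin{enumerate}
\item If $\Ptime\ne\NP$, then $\PMC\AB$ is in $\Ptime$ if and only if there is
an AE-smuhom.
\item If $\NP\ne\coNP$ and the template is as in Theorem~\ref{thm:main}(2), then
$\PMC\AB$ is not in $\Ptime$, not $\NP$-hard, and not $\coNP$-hard.
\item If the signature consists of one binary symbol, then $\PMC\AB$ is in
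$\Lspace$, or is $\NP$-complete, $\coNP$-complete, or $\PSPACE$-complete.
\end{enumerate}
\end{corollary}

\begin{proof}
The first item follows from Theorem~\ref{thm:known} and
Corollary~\ref{cor:turing}. In the second item we have $\Ptime\neq\NP$, so the
first item applies. Moreover, a many-one reduction from an $\NP$-complete
language to a problem in $\coNP$ would give $\NP=\coNP$, and symmetrically. For
the third item, it is shown in~\cite[Section 5.3]{ABB22} that a digraph template
with an A-smuhom and an E-smuhom has an AE-smuhom, which excludes the second
case of Theorem~\ref{thm:main}.
\end{proof}

Theorem~\ref{thm:main} decides all the examples left open
in~\cite[Section 5.5]{ABB22}. We go through one from each gap. In
Example~\ref{ex:unary}, the smuhoms are the surjective multi-valued functions
with $i\notin f(i)$ for all $i$. None has a full value or a common value, so the
problem is $\PSPACE$-complete. The same argument applies to ``$x=i$'' versus
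``$x\ne i$'' on any universe with at least two elements.

For the other gap, write $ij$ for $(i,j)$ and consider
\[
\A=([3];\ \{12\},\ \{13\}),\qquad
\B=([3];\ \{12,22,32\},\ \{12,13,22,23,33\}).
\]
Listing the images of $1,2,3$ in order, $([3],\{2\},\{3\})$ is an A-smuhom and
$(\{1,2\},\{2\},\{2,3\})$ is an E-smuhom. Every smuhom $f$ satisfies
$f(2)=\{2\}$ and $1\notin f(3)$. An AE-smuhom would therefore have $f(1)=[3]$
and $2\in f(3)$, but $32$ is not in the second relation of $\B$. This problem is
thus complete for $\both$.

\section{Conclusion}

The complexity of promise model checking is now known for every finite template
of the positive equality-free fragment, both for arbitrary sentences and for
each fixed number $d\ge2$ of quantifier blocks. The three kinds of smuhoms
introduced in~\cite{ABB22} turn out to determine it completely.

Of the four fragments of first-order logic to which~\cite{ABB22} reduces the
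study of promise model checking, two remain: $\{\exists,\land\}$ and
$\{\exists,\forall,\land\}$. Our proofs do not apply to them, since
Lemma~\ref{lem:formula} relies on disjunction. It would be interesting to know
whether the simulation with a bounded number of plays can be carried out for
natural quantified promise CSPs, and whether some quantified promise CSP is
complete for $\both$.

\end{document}
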